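\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\Cst}{\mathrm{C}^*}
\newcommand*{\Mor}{\mathrm{Mor}}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\Mult}{\mathcal{M}}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\Comp}{\mathbb{K}}
\newcommand*{\GG}{\mathbb{G}}
\newcommand*{\HH}{\mathbb{H}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\Dalg}{\mathcal{D}_{\chi}}
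\newcommand*{\Dhat}{\widehat{\mathcal{D}}_{\chi}}
\newcommand*{\Double}{\mathfrak{D}_{\chi}(\GG,\HH)}
\newcommand*{\eps}{\epsilon}

\begin{document}

\title[Crossed products of twisted tensor products]{A short proof of the
crossed product theorem for quantum group-twisted tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy and Timmermann showed that the maximal and the minimal quantum
group-twisted tensor products of two $\Cst$-algebras have the same reduced
crossed products as their untwisted counterparts, with the generalised
Drinfeld double in place of the product quantum group. We deduce this theorem,
for both completions at once, from one absorption identity for pairs of
representations. We assume neither Haar weights, nor regularity, nor
injectivity of the coactions.
\end{abstract}

\maketitle

\section{Introduction}

Let locally compact abelian groups $G$ and $H$ act on $\Cst$-algebras $C$ and
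$D$. A bicharacter $\chi$ on $\hat G\times\hat H$ deforms $C\otimes D$ into an
algebra whose two factors commute only up to $\chi$. The crossed product by
$G\times H$ does not notice this deformation: it has $\chi$ as a unitary
multiplier, and conjugating one factor by $\chi$ removes the twist. This is the
mechanism behind Kasprzak's approach to Rieffel deformation \cite{Kas}. For
quantum groups, twisted tensor products appear in the algebraic work of Majid
\cite{Maj} and in the $\Cst$-algebraic work of Vaes \cite{Vae} and of Nest and
Voigt \cite{NV}. Given $\Cst$-quantum groups $\GG=(A,\Delta_A)$ and
$\HH=(B,\Delta_B)$, a bicharacter $\chi\in\U(\hat A\otimes\hat B)$ and coactions
on $C$ and $D$, Meyer, Roy and Woronowicz \cite{MRW} defined a minimal product
$C\boxtimes^\chi_{\min}D$, and Roy and Timmermann \cite{RT} a maximal product
$C\boxtimes^\chi_{\max}D$. In this setting the twist also changes the acting
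quantum group, from $\GG\times\HH$ to the generalised Drinfeld double
$\Double=(\Dalg,\Delta_{\Dalg})$ of \cite{BV,Roy}.

The central result of \cite{RT}, Theorems 7.5 and 7.6 there, is a commutative
diagram of reduced crossed products
\begin{equation}\label{eq:diagram}
\begin{gathered}
\xymatrix@R=18pt@C=40pt{
(C\otimes_{\max}D)\rtimes(\hat A\otimes\hat B)
  \ar[r]^-{\Phi_{\max}}_-{\cong}\ar@{->>}[d]&
(C\boxtimes^\chi_{\max}D)\rtimes\Dhat\ar@{->>}[d]\\
(C\otimes_{\min}D)\rtimes(\hat A\otimes\hat B)
  \ar[r]^-{\Phi_{\min}}_-{\cong}&
(C\boxtimes^\chi_{\min}D)\rtimes\Dhat.}
\end{gathered}
\end{equation}
Their proof builds an inverse of $\Phi_{\max}$ in a sevenfold tensor product.
This requires an auxiliary representation of $A\otimes B$
\cite[Lemma 7.4]{RT}, which is obtained from the calculus of left and right
quantum group homomorphisms, and that calculus in turn uses universal quantum
groups. The argument is then modified for the minimal product. We know of no
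other proof in this generality. The related theory of cocycle deformations, due
to Neshveyev and Tuset \cite{NT} for $\Cst$-algebras and applied to braided
tensor products of von Neumann algebras by De Commer and Krajczok \cite{DK},
assumes Haar weights.

In this article, we replace that machinery by one observation. The untwisted
and the twisted tensor product each map into the multipliers of the
stabilisation of the other, and
\begin{quote}
\emph{the round trip starting at the untwisted product is its own coaction,
conjugated by an explicit unitary.}
\end{quote}
A coaction induces an injective map on the reduced crossed product. Hence the
first half of the round trip does so too, and this map is $\Phi$. No inverse
has to be constructed, and the two rows of \eqref{eq:diagram} have the same
proof.

The two maps and the formula for $\Phi$ are those of \cite{RT}. The unitary
comes from Lemma \ref{lem:absorption}, a form of Fell's absorption principle.
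For Heisenberg pairs, this lemma is essentially the computation that identifies
the two constructions of the minimal product in \cite[Section 4]{MRW}. Our
contribution is to apply it to anti-Heisenberg pairs, where it computes the
round trip. No result of \cite{RT} is used. From \cite{Roy} we take only the
construction of the double, which is needed to state the theorem.

Section \ref{sec:prelim} fixes conventions, in particular for crossed products
by non-injective coactions. Section \ref{sec:pairs} contains the absorption
lemma, Section \ref{sec:twisted} the round trip, and Section \ref{sec:iso} the
theorem. The appendix, which the proof does not need, examines the dependence
on the auxiliary Heisenberg pairs.

\section{Preliminaries}\label{sec:prelim}

Hilbert spaces and $\Cst$-algebras are separable, and representations are
nondegenerate. We write $\otimes$ for the minimal tensor product, $\sigma$ for
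the flip, and $X\cdot Y$ for the closed linear span of the products $xy$. A
\emph{morphism} $f\in\Mor(E,F)$ is a nondegenerate $*$-homomorphism
$E\to\Mult(F)$, tacitly extended to $\Mult(E)$. If $f$ is injective, then
$f\otimes\Id$ is injective, also on multipliers. In leg notation, a
representation used as an index is applied to the leg in question.

\subsection{$\Cst$-quantum groups}

Let $\GG=(A,\Delta_A)$ be a $\Cst$-quantum group, that is, a $\Cst$-bialgebra
generated by a modular multiplicative unitary \cite{SW}. It has a dual
$(\hat A,\hat\Delta_A)$ and a reduced bicharacter $W^A\in\U(\hat A\otimes A)$,
whose slices are dense in $A$ and in $\hat A$, and
\[
(\Id\otimes\Delta_A)W^A=W^A_{12}W^A_{13},\qquad
(\hat\Delta_A\otimes\Id)W^A=W^A_{23}W^A_{13}.
\]
Its unitary antipode $R_A$ is an involutive $*$-anti-automorphism with
$\Delta_AR_A=\sigma(R_A\otimes R_A)\Delta_A$. The \emph{conjugate} of a
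representation $\pi$ of $A$ on $\cH$ is the representation
$\bar\pi(a)=\pi(R_A(a))^{\mathsf T}$ on $\overline{\cH}$, where $\mathsf T$
denotes the transpose.

Representations $\pi$ of $A$ and $\hat\pi$ of $\hat A$ on $\cH$ form a
\emph{Heisenberg pair for $\GG$} if
$W^A_{\hat\pi3}W^A_{1\pi}=W^A_{1\pi}W^A_{13}W^A_{\hat\pi3}$. By slicing, this is
equivalent to each of the relations
\begin{align}
(\pi\otimes\Id)\Delta_A(a)&=W^A_{\hat\pi2}(\pi(a)\otimes1)(W^A_{\hat\pi2})^*
 &&(a\in A),\label{eq:heis}\\
(\Id\otimes\hat\pi)\sigma\hat\Delta_A(\hat a)
 &=(W^A_{1\pi})^*(1\otimes\hat\pi(\hat a))W^A_{1\pi}
 &&(\hat a\in\hat A).\label{eq:heis-dual}
\end{align}
The multiplicative unitary provides a pair with $\pi$ and $\hat\pi$ faithful.

\subsection{Reduced crossed products}\label{sec:crossed}

A \emph{continuous coaction} of $\GG$ on $E$ is a morphism
$\eps\in\Mor(E,E\otimes A)$ that satisfies
$(\eps\otimes\Id)\eps=(\Id\otimes\Delta_A)\eps$ and the Podle\'s condition
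$\eps(E)\cdot(1\otimes A)=E\otimes A$. It need not be injective. Given a
faithful Heisenberg pair, put $\eps_\pi=(\Id\otimes\pi)\eps$. The \emph{reduced
crossed product} is
\begin{equation}\label{eq:crossed}
E\rtimes\hat A:=\eps_\pi(E)\cdot(1\otimes\hat\pi(\hat A))
=(1\otimes\hat\pi(\hat A))\cdot\eps_\pi(E)\subseteq\Mult(E\otimes\Comp(\cH)).
\end{equation}
The second equality is standard. Indeed, \eqref{eq:heis} gives
$W^A_{\hat\pi3}(\eps_\pi(e)\otimes1)=(\eps_\pi\otimes\Id)\eps(e)\,W^A_{\hat\pi3}$;
multiply on the left by $1\otimes1\otimes A$, use the Podle\'s condition, and
slice the last leg.

For injective coactions, the choice of the pair is immaterial (Lemma
\ref{lem:independent}). To cover non-injective ones, we choose a pair that
behaves like the regular representation.

\begin{definition}
A Heisenberg pair $(\pi,\hat\pi)$ on $\cH$ is \emph{two-sided} if there is a
unitary $V\in\U(A\otimes\Comp(\cH))$ that commutes with
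$1\otimes\hat\pi(\hat A)$ and satisfies
\begin{equation}\label{eq:two-sided}
(\Id\otimes\pi)\Delta_A(a)=V(1\otimes\pi(a))V^*\qquad(a\in A).
\end{equation}
\end{definition}

If $\GG$ has Haar weights, the usual pair, given by the right regular
representation, is two-sided: take for $V^*$ the left regular representation
\cite{KV}. Tensor products of two-sided pairs are two-sided pairs for the
product quantum group. The notion, and the construction in (1) below, are close
to the canonical Heisenberg pairs of Roy and Woronowicz
\cite[Proposition 1.2]{RW}.

\begin{lemma}\label{lem:two-sided}
\leavevmode
\begin{enumerate}
\item Every $\Cst$-quantum group has a faithful two-sided Heisenberg pair.
\item For such a pair, $\eps\otimes\Id$ is injective on $E\rtimes\hat A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take any faithful Heisenberg pair $(\pi_0,\hat\pi_0)$. Applying the
anti-isomorphism $x\otimes a\mapsto R_A(a)\otimes x^{\mathsf T}$ to
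\eqref{eq:heis}, we obtain \eqref{eq:two-sided} for $\bar\pi_0$ and some unitary
$V_0$. By coassociativity, $\pi=(\bar\pi_0\otimes\pi_0)\Delta_A$,
$\hat\pi=1\otimes\hat\pi_0$ and $V=V_0\otimes1$ satisfy \eqref{eq:heis} and
\eqref{eq:two-sided}.

(2) The morphisms $\eps\otimes\Id$ and $x\mapsto V_{23}x_{13}V_{23}^*$ agree on
$\eps_\pi(E)$ and on $1\otimes\hat\pi(\hat A)$, and the latter morphism is
injective.
\end{proof}

In \cite{RT}, the algebra \eqref{eq:crossed} is treated as independent of the
pair for all coactions, so a two-sided pair is one of the choices allowed
there. Nothing is lost by making it: Proposition \ref{prop:choices} shows that
the theorem holds for another choice exactly when that choice gives the same
untwisted crossed product.

\section{Pairs of representations}\label{sec:pairs}

From now on, we fix $\Cst$-quantum groups $\GG=(A,\Delta_A)$ and
$\HH=(B,\Delta_B)$, continuous coactions $(C,\gamma)$ of $\GG$ and $(D,\delta)$
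of $\HH$, and a \emph{bicharacter} $\chi\in\U(\hat A\otimes\hat B)$, so that
\[
(\hat\Delta_A\otimes\Id)\chi=\chi_{23}\chi_{13},\qquad
(\Id\otimes\hat\Delta_B)\chi=\chi_{12}\chi_{13}.
\]
We also fix faithful Heisenberg pairs $(\pi,\hat\pi)$ for $\GG$ on $\cH$ and
$(\eta,\hat\eta)$ for $\HH$ on $\cK$. Their tensor product
$(\kappa,\hat\kappa):=(\pi\otimes\eta,\hat\pi\otimes\hat\eta)$ is a faithful
Heisenberg pair for $\GG\times\HH$ on $\cL:=\cH\otimes\cK$. We regard
$\pi,\hat\pi,\eta,\hat\eta$ as representations on $\cL$.

\subsection{Braided commutation relations}

A \emph{pair} for $(C,D)$ consists of morphisms $p=(\varphi,\psi)$ from $C$ and
$D$ to one $\Cst$-algebra. It \emph{commutes} if the two images commute. If
$k=(\alpha,\beta)$ is a pair of representations of $A$ and $B$ on one Hilbert
space, we put
\[
p\ast k:=\bigl((\varphi\otimes\alpha)\gamma,\ (\psi\otimes\beta)\delta\bigr).
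\]
Taking $\gamma=\Delta_A$ and $\delta=\Delta_B$ defines $k\ast k'$. The coaction
identities give $(p\ast k)\ast k'=p\ast(k\ast k')$. Moreover,
$(f\otimes\Id)\circ(p\ast k)=(f\circ p)\ast k$ for every morphism $f$.

For $u,v\in\U(\hat A\otimes\hat B)$, we follow \cite{RT} and call $k$ a
\emph{$(u,v)$-pair} if
\begin{equation}\label{eq:pair}
u_{12}W^A_{1\alpha}W^B_{2\beta}=W^B_{2\beta}W^A_{1\alpha}v_{12}.
\end{equation}
The $(1,\chi)$-pairs and the $(\chi,1)$-pairs are the \emph{Heisenberg} and the
\emph{anti-Heisenberg pairs for $\chi$}. The conjugation
$k\mapsto\bar k=(\bar\alpha,\bar\beta)$ interchanges these two classes
\cite[Lemma 3.6]{MRW}.

\subsection{Absorption}

For $u\in\U(\hat A\otimes\hat B)$, define a pair of representations on $\cL$ by
\[
h_u:=(\pi,\eta_u),\qquad \eta_u(b):=\hat\kappa(u)^*\eta(b)\hat\kappa(u).
\]
Thus $h_1=(\pi,\eta)$. We abbreviate $h:=h_\chi$.

\begin{lemma}\label{lem:absorption}
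Let $k=(\alpha,\beta)$ be a $(u,v)$-pair and let
$T_k:=W^A_{\hat\pi\alpha}W^B_{\hat\eta\beta}$. Then
\[
h_u\ast k=\Ad T_k\circ(h_v\otimes1).
\]
\end{lemma}

\begin{proof}
Write $U=W^A_{\hat\pi\alpha}$ and $U'=W^B_{\hat\eta\beta}$, so that $T_k=UU'$.
Since $U'$ commutes with $\pi(A)\otimes1$ and $U$ commutes with
$\eta(B)\otimes1$, relation \eqref{eq:heis} gives
\[
(\pi\otimes\alpha)\Delta_A(a)=\Ad(UU')(\pi(a)\otimes1),\qquad
(\eta\otimes\beta)\Delta_B(b)=\Ad(U'U)(\eta(b)\otimes1).
\]
The first equation is half of the assertion. For the other half, conjugate the
second one by $\hat\kappa(u)^*\otimes1$ and use
\[
(\hat\kappa(u)^*\otimes1)\,U'U=UU'\,(\hat\kappa(v)^*\otimes1),
\]
which is \eqref{eq:pair} with $\hat\kappa$ applied to the first two legs.
\end{proof}

\subsection{The generalised Drinfeld double}

The pair $h$ is the Heisenberg pair for $\chi$ used in \cite{Roy} and
\cite[Section 7]{RT}, up to the order of $\cH$ and $\cK$. Let us check this. By
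\eqref{eq:heis-dual} and the bicharacter relations,
\[
(W^B_{2\eta})^*\chi_{1\hat\eta}W^B_{2\eta}=\chi_{1\hat\eta}\chi_{12},\qquad
(W^A_{1\pi})^*\chi_{\hat\pi2}W^A_{1\pi}=\chi_{12}\chi_{\hat\pi2}.
\]
Applying $\hat\pi$ to leg $1$ of the first equation gives
$W^B_{2\eta_\chi}=W^B_{2\eta}\chi^*_{\hat\pi2}$. This is the equation that
characterises the representation written $(\eta\otimes\hat\pi)\hat\Delta_R$ in
those papers. The second equation then gives
\[
W^A_{1\pi}W^B_{2\eta_\chi}=W^B_{2\eta}W^A_{1\pi}\chi^*_{\hat\pi2}
=W^B_{2\eta_\chi}W^A_{1\pi}\chi_{12}.
\]
So $h$ is a Heisenberg pair and $\bar h$ an anti-Heisenberg pair for $\chi$.

Put $(\rho,\theta):=\bar h\ast h$, acting on $\overline{\cL}\otimes\cL$. By
\cite{Roy}, the space $\Dalg:=\rho(A)\cdot\theta(B)$ is the $\Cst$-algebra of a
$\Cst$-quantum group $\Double$, and $\rho$ and $\theta$ are morphisms of
$\Cst$-bialgebras into $\Dalg$. The dual $\Cst$-algebra is
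$\Dhat=\hat A\otimes\hat B$, the reduced bicharacter is
$W^A_{1\rho}W^B_{2\theta}$, and the inclusion of $\Dalg$ and
$1\otimes\hat\kappa$ form a Heisenberg pair. As in \cite{RT}, crossed products
by the double are formed with this pair.

\section{The twisted tensor products}\label{sec:twisted}

\begin{definition}[\cite{RT}]\label{def:commutative}
A pair $p$ for $(C,D)$ is \emph{$\chi$-commutative} if $p\ast k$ commutes for
every anti-Heisenberg pair $k$ for $\chi$.
\end{definition}

Let $p=(\varphi,\psi)$ be $\chi$-commutative. The Podle\'s conditions give
\[
(\varphi\otimes\bar\pi)\gamma(C)\cdot(\psi\otimes\bar\eta_\chi)\delta(D)\cdot
(1\otimes\Comp(\overline{\cL}))
=(\varphi(C)\cdot\psi(D))\otimes\Comp(\overline{\cL}),
\]
and likewise with $C$ and $D$ interchanged. Since $p\ast\bar h$ commutes,
$\varphi(C)\cdot\psi(D)=\psi(D)\cdot\varphi(C)$. This space is therefore a
$\Cst$-algebra, which we call the algebra \emph{generated} by $p$. Direct sums
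of $\chi$-commutative pairs of representations are $\chi$-commutative, so there
is a universal $\chi$-commutative pair. The algebra it generates is
$C\boxtimes^\chi_{\max}D$.

Let $t\in\{\max,\min\}$ and let $E:=C\otimes_tD$, with its canonical pair
$\iota=(\iota_C,\iota_D)$. The product coaction $\eps$ of $\GG\times\HH$ on $E$
is continuous, and $\eps_\kappa=(\Id\otimes\kappa)\eps$ is determined by
$\eps_\kappa\circ\iota=\iota\ast h_1$. For every anti-Heisenberg pair $k$, Lemma
\ref{lem:absorption} with $(u,v)=(\chi,1)$ yields
\begin{equation}\label{eq:key}
\iota\ast h\ast k=\Ad(1\otimes T_k)\circ
\bigl((\eps_\kappa\circ\iota)\otimes1\bigr).
\end{equation}
The right hand side commutes, so $\iota\ast h$ is $\chi$-commutative. For
$t=\min$, the algebra generated by $\iota\ast h$ is by definition the minimal
twisted tensor product $C\boxtimes^\chi_{\min}D$ of \cite{MRW}, formed with the
Heisenberg pair $h$. In particular, it is a quotient of
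$C\boxtimes^\chi_{\max}D$.

In both cases, we write $F:=C\boxtimes^\chi_tD$ and denote its generating pair
by $j=(j_C,j_D)$.

\begin{proposition}\label{prop:round-trip}
There are morphisms $\lambda\in\Mor(F,E\otimes\Comp(\cL))$ and
$\mu\in\Mor(E,F\otimes\Comp(\overline{\cL}))$ with
$\lambda\circ j=\iota\ast h$ and $\mu\circ\iota=j\ast\bar h$. With
$T:=T_{\bar h}$, they satisfy
\begin{align}
(\lambda\otimes\Id)\mu(e)&=T_{23}\,\eps_\kappa(e)_{12}\,T_{23}^*
  \qquad(e\in E),\label{eq:trip}\\
(\mu\otimes\Id)\circ\lambda\circ j&=j\ast(\rho,\theta).\label{eq:trip-back}
\end{align}
\end{proposition}

\begin{proof}
The morphism $\lambda$ is given by the universal property if $t=\max$, and is
the inclusion if $t=\min$. The pair $j\ast\bar h$ commutes, so it defines $\mu$
on $C\otimes_{\max}D$. Since
\[
(\lambda\otimes\Id)\circ(j\ast\bar h)=\iota\ast h\ast\bar h,
\]
equation \eqref{eq:trip} is \eqref{eq:key} for $k=\bar h$. If $t=\min$, then
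$\lambda\otimes\Id$ is injective and the right hand side of \eqref{eq:trip}
factors through $C\otimes_{\min}D$; hence so does $\mu$. Finally,
$(\mu\otimes\Id)\circ(\iota\ast h)=j\ast\bar h\ast h$, which is
\eqref{eq:trip-back}.
\end{proof}

Equation \eqref{eq:trip-back} says that the opposite round trip
\begin{equation}\label{eq:double-coaction}
\eps':=(\mu\otimes\Id)\lambda
\end{equation}
restricts to $(j_C\otimes\rho)\gamma$ on $C$ and to $(j_D\otimes\theta)\delta$
on $D$. These are the formulas that define the canonical coaction of $\Double$
on $F$, so its existence comes for free. Indeed, $\eps'$ takes values in
$\Mult(F\otimes\Dalg)$. It satisfies the coaction identity because $\rho$ and
$\theta$ are bialgebra morphisms, and the Podle\'s conditions for $\delta$ and
$\gamma$ give
\[
\eps'(F)\cdot(1\otimes\Dalg)
=(j_C\otimes\rho)\gamma(C)\cdot(j_D(D)\otimes\Dalg)=F\otimes\Dalg.
\]

\section{The isomorphism of the crossed products}\label{sec:iso}

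In accordance with Subsection \ref{sec:crossed}, we now take $(\pi,\hat\pi)$
and $(\eta,\hat\eta)$ two-sided. For $c\in C$, $d\in D$ and
$\omega\in\Omega:=\hat A\otimes\hat B$, and also for multipliers $\omega$ such
as $\chi$, put
\begin{align*}
\dot c&=(\iota_C\otimes\pi)\gamma(c),&
\dot d&=(\iota_D\otimes\eta)\delta(d),&
\dot\omega&=1\otimes\hat\kappa(\omega),\\
\ddot c&=(j_C\otimes\rho)\gamma(c),&
\ddot d&=(j_D\otimes\theta)\delta(d),&
\ddot\omega&=1\otimes1\otimes\hat\kappa(\omega).
\end{align*}
The two reduced crossed products are
\begin{align*}
X&:=E\rtimes(\hat A\otimes\hat B)=\dot C\cdot\dot D\cdot\dot\Omega
 \subseteq\Mult(E\otimes\Comp(\cL)),\\
Y&:=F\rtimes\Dhat=\eps'(F)\cdot\ddot\Omega
 \subseteq\Mult(F\otimes\Comp(\overline{\cL})\otimes\Comp(\cL)).
\end{align*}

\begin{theorem}\label{thm:main}
For $t\in\{\max,\min\}$, the morphism $\mu\otimes\Id$ restricts to an
isomorphism
\[
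\Phi_t\colon(C\otimes_tD)\rtimes(\hat A\otimes\hat B)\longrightarrow
(C\boxtimes^\chi_tD)\rtimes\Dhat
\]
with $\Phi_t(\dot c)=\ddot c$,
$\Phi_t(\dot d)=\ddot\chi\,\ddot d\,\ddot\chi^*$ and
$\Phi_t(\dot\omega)=\ddot\omega$. These isomorphisms and the canonical quotient
maps form the commutative diagram \eqref{eq:diagram}.
\end{theorem}

\begin{proof}
By the definition of $h$, we have $\lambda j_C(c)=\dot c$ and
$\lambda j_D(d)=\dot\chi^*\dot d\dot\chi$. Hence \eqref{eq:trip-back} shows that
$\mu\otimes\Id$ acts on generators as stated.

The space $\dot D$ commutes with $1\otimes\hat\pi(\hat A)$, so
\eqref{eq:crossed}, applied to $\delta$, gives
$\dot D\cdot\dot\Omega=\dot\Omega\cdot\dot D$. As $\dot\chi$ is a unitary
multiplier of $\dot\Omega$, it follows that
$\dot\chi^*\dot D\dot\chi\cdot\dot\Omega=\dot D\cdot\dot\Omega$. Thus
$X=\lambda(F)\cdot\dot\Omega$, and \eqref{eq:double-coaction} gives
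$(\mu\otimes\Id)(X)=Y$.

If $x\in X$ and $(\mu\otimes\Id)(x)=0$, then $(\eps_\kappa\otimes\Id)(x)=0$ by
\eqref{eq:trip}. Since $\kappa$ is faithful, $x=0$ by Lemma
\ref{lem:two-sided}\,(2).

The quotient maps send each dotted generator to the generator of the same name,
so the diagram commutes.
\end{proof}

The consequences drawn in \cite[Corollary 7.7]{RT}, on which the comparison
with Rieffel deformation in that paper is based, can be read off directly.

\begin{corollary}
The coaction $\eps'$ has the same kernel as $\lambda$, and therefore
$\eps'(F)\cong\dot C\cdot\dot\chi^*\dot D\dot\chi$. If $C$ or $D$ is nuclear,
then the quotient map $C\boxtimes^\chi_{\max}D\to C\boxtimes^\chi_{\min}D$ has
the same kernel as the coaction of the double on $C\boxtimes^\chi_{\max}D$.
\end{corollary}

\begin{proof}
We have $\lambda(F)\subseteq\Mult(X)$ and $\eps'=\Phi_t\circ\lambda$. If $C$ or
$D$ is nuclear, then $\lambda$ for $t=\max$ is the quotient map followed by an
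inclusion.
\end{proof}

\appendix

\section{Other choices of Heisenberg pairs}

In this appendix, Heisenberg pairs for $\GG$ and $\HH$ are faithful but
otherwise arbitrary. We first recall a well-known fact.

\begin{lemma}\label{lem:independent}
For an injective continuous coaction, the algebra \eqref{eq:crossed} and its
generators do not depend on $(\pi,\hat\pi)$, up to isomorphism.
\end{lemma}

\begin{proof}
Fix a second pair $(\pi',\hat\pi')$. Apply the injective morphism
$\eps_{\pi'}\otimes\Id$ and conjugate by $(W^A_{\hat\pi'\pi})^*$. By
\eqref{eq:heis} and \eqref{eq:heis-dual}, the generators become
$\eps_{\pi'}(e)\otimes1$ and
$1\otimes(\hat\pi'\otimes\hat\pi)\sigma\hat\Delta_A(\hat a)$. These involve the
first pair only through the faithful representation $\hat\pi$ on the last leg.
\end{proof}

Any continuous coaction $\eps$ induces an injective one on
$E/\ker\eps\cong\eps(E)$, namely $\Id\otimes\Delta$. We call the crossed product
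of this quotient the \emph{intrinsic} crossed product. It is the image of
\eqref{eq:crossed} under $\eps\otimes\Id$, it involves no choices by Lemma
\ref{lem:independent}, and two-sided pairs compute it by Lemma
\ref{lem:two-sided}.

Write $\simeq$ for unitary equivalence up to multiplicity. Let $k$ be any
Heisenberg pair for $\chi$. Lemma \ref{lem:absorption} with $(u,v)=(1,\chi)$
gives the first of the relations
\begin{equation}\label{eq:mirror}
h_1\ast k\simeq h,\qquad \bar k\ast\bar h_1\simeq\bar h.
\end{equation}
The second is its conjugate, because the unitary antipodes reverse the
comultiplications.

\begin{proposition}\label{prop:choices}
For arbitrary $(\pi,\hat\pi)$ and $(\eta,\hat\eta)$, the algebra $Y$ is the
intrinsic crossed product of $F$, and the surjection $\Phi_t\colon X\to Y$
identifies it with the intrinsic crossed product of $E$. Thus $\Phi_t$ is an
isomorphism if and only if $X$ is the intrinsic crossed product of $E$, that
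is, if and only if $\eps\otimes\Id$ is injective on $X$.
\end{proposition}

\begin{proof}
Two-sidedness entered only in the proof that $\Phi_t$ is injective, so the
surjection $\Phi_t$ exists. By \eqref{eq:trip}, $\ker\mu\subseteq\ker\eps$. By
\eqref{eq:mirror} with $k=h$,
\[
\mu\circ\iota=j\ast\bar h\simeq j\ast\bar h\ast\bar h_1
=(\mu\otimes\bar\kappa)\circ\eps\circ\iota,
\]
so $\ker\eps\subseteq\ker\mu$. Hence $\mu$ induces an injective morphism on
$E/\ker\eps$, and $\mu\otimes\Id$ identifies the crossed product of this
quotient with $Y$.

By \eqref{eq:double-coaction} and \eqref{eq:trip}, the morphism
$(\eps'\otimes\Id)\mu$ has the same kernel as $(\mu\otimes\Id)\eps$. By the
first part, this is the kernel of
$(\eps\otimes\Id)\eps=(\Id\otimes\Delta)\eps$, which is $\ker\eps=\ker\mu$. So
$\eps'\otimes\Id$ is injective on $\mu(E)$, and its amplification is injective
on $Y\subseteq\Mult(\mu(E)\otimes\Comp(\cL))$.
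\end{proof}

\begin{remark}
The relations \eqref{eq:mirror} also dispose of the remaining choices.
\begin{enumerate}
\item Keep $k$ fixed. Since $h_1$ is given by a faithful representation of
$A\otimes B$, the first relation shows that the $\Cst$-algebra generated by
$h$, together with its generators, does not depend on $(\pi,\hat\pi)$ and
$(\eta,\hat\eta)$. Hence neither do $\Dalg$ and $C\boxtimes^\chi_{\min}D$.
\item By slicing, a pair $r$ for $(C,D)$ commutes if and only if
$r\ast\bar h_1$ does. By the second relation, $p\ast\bar k$ therefore commutes
if and only if $p\ast\bar h$ does. So ``every'' may be replaced by ``some'' in
Definition \ref{def:commutative}, which recovers \cite[Lemma 5.1]{RT}.
\end{enumerate}
\end{remark}

\end{document}
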